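\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathfrak L}
\newcommand{\hL}{\widehat{\mathfrak L}}
\newcommand{\DHam}{\mathfrak{DHam}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\gammasupp}{\gamma\text{-}{\rm supp}}

\title[On $\gamma$-supports and Peano Lagrangians]{On $\gamma$-supports and Peano Lagrangians:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Viterbo's main theorem on supports in the Humili\`ere completion: every $\gamma$-support is $\gamma$-coisotropic, a $\gamma$-support can fill a cube, and it does not determine the Lagrangian. The examples come from a single application of Baire's theorem, and no spectral invariant is computed. We also show that the assertion of that theorem about cubes of intermediate dimension is false as stated, and we prove a corrected form of it on every closed manifold.
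\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectral distance $\gamma$ goes back to \cite{Vit92}, and was carried over to Floer theory in \cite{Sch00, Lec08, LZ18}, among others. The resulting metric spaces are not complete, and Humili\`ere \cite{Hum08} began the study of their completions. In \cite{Vit22}, Viterbo attached to each element $L$ of the completed space of Lagrangians a closed subset $\gammasupp(L)$ of the symplectic manifold. His main theorem \cite[Theorem 7.12]{Vit22} makes three assertions.
\begin{enumerate}
\item Every $\gamma$-support is $\gamma$-coisotropic.
\item Let $N$ be a closed $n$-manifold, let $1\leq r\leq n$, and in a chart of $N$ set
$$K_r=\{(q,p) \mid |q|\leq 1,\ |p|\leq 1,\ p_{r+1}=\dots=p_n=0\}.$$
Then $0_N\cup K_r\subset T^*N$ is the $\gamma$-support of some element, called a \emph{Peano Lagrangian}.
\item Two distinct elements can have the same $\gamma$-support.
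\end{enumerate}

Our goal is a simpler proof of this theorem. We prove (1), (3) and the case $r=n$ of (2) as stated. \emph{For $r<n$, assertion (2) is false}: the characteristic leaves of $K_r$ stop at $|q|=1$, so $0_N\cup K_r$ is not $\gamma$-coisotropic (Proposition~\ref{Prop-false}). What the argument of \cite{Vit22} yields in that case is a larger support, in which the leaves close up, when $N$ is a product. We recover that example, and on every $N$ we obtain a compact $\gamma$-support of dimension $n+r$ that is equal to $K_r$ over $\{|q|\leq 1\}$ (Corollary~\ref{Cor-cubes}).

Section~\ref{Section-metric} states the three standard properties of $\gamma$ that we use. In Section~\ref{Section-support} we consider, for an open set $U$, the closed set $\Fix(U)$ of elements fixed by all Hamiltonian maps supported in $U$, and we show that $\gamma$-supports are non-empty. In \cite{Vit22} non-emptiness is deduced from an intersection theorem, which requires a second completion (by branes), a second notion of support, and a comparison of the two. Here it takes a few lines.

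In Section~\ref{Section-main} we prove the main theorem. In \cite{Vit22}, Peano Lagrangians are built by adding infinitely many ``tongues'' to the zero section. The effect of each tongue is bounded from below by a spectral computation, and all later tongues are chosen small enough to preserve the bound. Product formulas are then needed for $r<n$, and a second sequence for (3). We replace all this by one observation. Since moving a point costs arbitrarily little energy, the sets $\Fix(U)$ are nowhere dense in a suitable complete space. Baire's theorem then gives (2) and (3) together, for all $r$ at once. Section~\ref{Section-cubes} deals with the sets $K_r$ themselves.

Let us indicate what is borrowed. The idea of reaching a prescribed point by a cheap deformation is Viterbo's. The local estimate in (1) is his argument written without sequences, and it is the commutator trick used by Usher in \cite[Proposition 3.1]{Ush22}. Lemma~\ref{Lemma-local} is Banyaga's fragmentation argument \cite{Ban78}, which we include in full. Lemma~\ref{Lemma-sine} is a variant of the cut-off in \cite[Proposition 2.3]{Ush22}. Our proof of non-emptiness rests on a short form of the density of Hamiltonian orbits, due to Arnaud, Humili\`ere and Viterbo \cite{AHV}. The use of category follows the classical proof that a generic continuous function is nowhere differentiable. Its closest relative is the theorem of Borwein and Wang \cite{BW00} that a generic $1$-Lipschitz function has maximal Clarke subdifferential.

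In cotangent bundles there is also an approach through sheaves: $\gamma$-supports are reduced micro-supports \cite{AGHIV}, and micro-supports are $\gamma$-coisotropic \cite{GV}. We do not use it. The lecture notes \cite{BM26} give a recent account of the subject. We know of no earlier construction of Peano Lagrangians by category.

\section{Notations}

\noindent
\begin{tabularx}{\textwidth}{l X}
$(M,\omega)$ & a connected symplectic manifold of dimension $2n\geq 2$\\
$N$, $0_N$ & a closed connected $n$-manifold, and the zero section of $T^*N$\\
$X_H$, $\varphi_H$ & the vector field and the time-one map of a Hamiltonian $H$\\
$\DHam_c(U)$ & for $U\subset M$ open, the group of the $\varphi_H$ with $H\in C_c^\infty([0,1]\times U)$\\
$\LL$, $\hL$ & a space of smooth Lagrangians and its completion (Section~\ref{Section-metric})\\
$\hL_c$ & the elements of $\hL$ with compact $\gamma$-support\\
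$|\cdot|$ & either the sup norm or the Euclidean norm, fixed once and for all\\
$Q_r$ & the set $\{(q,p)\in T^*\R^r \mid |q|\leq 1,\ |p|\leq 1\}$
\end{tabularx}

\section{The spectral metric and its completion}\label{Section-metric}

We work in either of the two situations in which $\gamma$ is defined in \cite{Vit22}.
\begin{itemize}
\item[(a)] $(M,d\lambda)$ is a Liouville manifold, and $\LL$ is a Floer--Fukaya class of closed connected exact Lagrangians. Such a class is a union of orbits of $\DHam_c(M)$. We write $\LL(T^*N)$ for the class of $0_N$.
\item[(b)] $(M,\omega)$ is symplectically aspherical, and closed or convex at infinity. The space $\LL$ is the orbit under $\DHam_c(M)$ of a closed connected Lagrangian $A_0$ such that $\omega$ and the Maslov class vanish on $\pi_2(M,A_0)$.
\end{itemize}
We write $\gamma(A,B)$ for the spectral distance on $\LL$, and $\gamma(\varphi)$ for the spectral norm on $\DHam_c(M)$. Their definitions will play no role. We only need the following facts.
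\begin{itemize}
\item[($\gamma$1)] $\gamma$ is a metric on $\LL$, invariant under $\DHam_c(M)$.
\item[($\gamma$2)] $\gamma(\varphi_H(A),A)\leq \gamma(\varphi_H)\leq 2\|H\|_{C^0}$ for all $A\in\LL$ and all compactly supported $H$.
\item[($\gamma$3)] In case (a), let $\rho^s$ be the contracting Liouville flow, so that $(\rho^s)^*\lambda=e^{-s}\lambda$. Then $\gamma(\rho^s(A),\rho^s(B))=e^{-s}\gamma(A,B)$ for all $A,B\in\LL$.
\end{itemize}
For ($\gamma$1) and ($\gamma$3) see \cite[Section 2.2]{AHV}, and \cite{Lec08, KS21} in case (b). The second inequality in ($\gamma$2) is the Hofer bound \cite{Sch00, FS07}. The first says that the Lagrangian spectral invariant of the unit is at most the Hamiltonian one, for an isotopy and for its inverse; see \cite{MVZ12} and the module property in \cite[Section 1.3]{LZ18}. These facts belong to the construction of $\gamma$, and none of them involves completions or supports.

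Let $\hL$ be the completion of $(\LL,\gamma)$. The group $\DHam_c(M)$ acts on it by isometries, and ($\gamma$2) holds for all elements of $\hL$ by continuity.

\section{The \texorpdfstring{$\gamma$}{gamma}-support and the sets \texorpdfstring{$\Fix(U)$}{Fix(U)}}\label{Section-support}

\begin{defn}[see {\cite[Definition 6.1]{Vit22}}]\label{Def-support}
For $U\subset M$ open, set
$$\Fix(U)=\{L\in\hL \mid \psi(L)=L \text{ for all } \psi\in\DHam_c(U)\}.$$
The {\bf $\gamma$-support} of $L\in \hL$ is the complement of the union of the open sets $U$ such that $L\in\Fix(U)$. It is a closed subset of $M$.
\end{defn}

\begin{lem}\label{Lemma-fix}
The set $\Fix(U)$ is closed in $\hL$. A smooth Lagrangian $A\in\LL$ belongs to it if and only if $A\cap U=\emptyset$. In particular $\gammasupp(A)=A$.
\end{lem}
\begin{proof}
The fixed set of a family of isometries is closed. If $A\cap U=\emptyset$, then $\DHam_c(U)$ fixes every point of $A$. If $z\in A\cap U$, choose $H\in C^\infty_c(U)$ with $X_H(z)\notin T_zA$. For small $t>0$ the map $\varphi_{tH}$ takes $z$ out of $A$, so $\varphi_{tH}(A)\neq A$.
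\end{proof}

\begin{lem}\label{Lemma-local}
For every $L\in\hL$ we have $L\in\Fix(M\setminus\gammasupp(L))$.
\end{lem}
\begin{proof}
Let $H$ be supported in $[0,1]\times Z$, where $Z$ is compact and disjoint from $\gammasupp(L)$. Cover $Z$ by open sets $U_1,\dots,U_m$ with $L\in\Fix(U_i)$, and choose $\chi_i\in C^\infty_c(U_i)$ with $\sum_i\chi_i=1$ on $Z$. Let $\varphi_i^{s,t}$ be the flow of $(\chi_1+\dots+\chi_i)H$ from time $s$ to time $t$. Thus $\varphi_0^{s,t}=\Id$, and $\varphi_m^{s,t}$ is the flow of $H$.

The isotopy $t\mapsto(\varphi_{i-1}^{s,t})^{-1}\varphi_i^{s,t}$ is generated by $(\chi_iH_t)\circ\varphi_{i-1}^{s,t}$. There is $\tau>0$, independent of $s$ and $i$, such that this Hamiltonian is supported in a compact subset of $U_i$ for $s\leq t\leq s+\tau$. For such $t$ we get
$$\varphi_m^{s,t}(L)=\varphi_{m-1}^{s,t}(L)=\dots=\varphi_0^{s,t}(L)=L.$$
Cutting $[0,1]$ into intervals of length at most $\tau$ gives $\varphi_H(L)=L$.
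\end{proof}

\begin{prop}\label{Prop-nonempty}
For every $L\in\hL$, the set $\gammasupp(L)$ is non-empty.
\end{prop}
\begin{proof}
Otherwise $L\in\Fix(M)$ by Lemma~\ref{Lemma-local}, so the function $A\mapsto\gamma(L,A)$ is constant on each orbit in $\LL$. We claim that it is constant on $\LL$. In case (b) there is only one orbit. In case (a), the family $\rho^s(A)$ is an isotopy of closed exact Lagrangians, so it stays in the orbit of $A$. Hence for $A,B\in\LL$ and all $s$, by ($\gamma$3),
$$|\gamma(L,A)-\gamma(L,B)|=|\gamma(L,\rho^s(A))-\gamma(L,\rho^s(B))|\leq e^{-s}\gamma(A,B),$$
and the claim follows by letting $s\to+\infty$. As $\LL$ is dense in $\hL$, the constant is $0$. So $L$ is a smooth Lagrangian in $\Fix(M)$, contrary to Lemma~\ref{Lemma-fix}.
\end{proof}

\section{\texorpdfstring{$\gamma$}{gamma}-coisotropic sets and Peano Lagrangians}\label{Section-main}

\begin{defn}[see {\cite[Definition 7.1]{Vit22}}]\label{Def-coisotropic}
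A set $V\subset M$ is {\bf $\gamma$-coisotropic at} $x\in V$ if there is $\varepsilon>0$ such that, for each $\eta\in\,]0,\varepsilon[$,
$$\inf\{\gamma(\varphi) \mid \varphi\in\DHam_c(B(x,\varepsilon)),\ \varphi(V)\cap B(x,\eta)=\emptyset\}>0.$$
It is {\bf $\gamma$-coisotropic} if it is non-empty and this holds at all its points.
\end{defn}

Let $1\leq r\leq n$. By a {\bf tube} in $N$ we mean an open subset identified with $\Omega\times F$, where $\Omega\subset\R^r$ is an open neighbourhood of $\{|q|\leq 1\}$ and $F$ is a closed manifold of dimension $n-r$. Then $T^*\Omega\times T^*F$ is an open subset of $T^*N$, and it contains $Q_r\times 0_F$. For $r=n$ and $F$ a point, a tube is a chart and $Q_r\times 0_F=K_n$.

\begin{thm}[Main Theorem]\label{Thm-main}\leavevmode
\begin{enumerate}
\item\label{Main-1} The $\gamma$-support of every $L\in\hL$ is $\gamma$-coisotropic.
\item\label{Main-2} For every $1\leq r\leq n$ and every tube $\Omega\times F$ in $N$, there is $L\in\hL_c(T^*N)$ such that
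$$\gammasupp(L)=0_N\cup(Q_r\times 0_F).$$
\item\label{Main-3} There are uncountably many such $L$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{Thm-main} (\ref{Main-1})]
The set $V=\gammasupp(L)$ is non-empty by Proposition~\ref{Prop-nonempty}. Let $B$ be an open ball centred at a point of $V$, and choose $\psi\in\DHam_c(B)$ with $\psi(L)\neq L$. Let $\varphi\in\DHam_c(M)$ satisfy $\varphi(V)\cap B=\emptyset$. Then $\varphi^{-1}\psi\varphi\in\DHam_c(M\setminus V)$, so $\psi\varphi(L)=\varphi(L)$ by Lemma~\ref{Lemma-local}. By ($\gamma$1) and ($\gamma$2),
$$0<\gamma(\psi(L),L)\leq\gamma(\psi(L),\psi\varphi(L))+\gamma(\varphi(L),L)\leq 2\gamma(\varphi).$$
This lower bound does not depend on $\varphi$.
\end{proof}

For the other two parts we need to move a point with a small Hamiltonian.

\begin{lem}\label{Lemma-sine}
Let $g$ be a compactly supported smooth function on a symplectic manifold, and set $g_k=\frac1k\sin(kg)$. Then $\supp(g_k)\subset\supp(g)$, $\|g_k\|_{C^0}\leq\frac1k$, and $\varphi_{g_k}=\varphi_g$ on $g^{-1}(0)$.
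\end{lem}
\begin{proof}
We have $X_{g_k}=\cos(kg)X_g$, and the flow of $g$ preserves $g^{-1}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-main} (\ref{Main-2}) and (\ref{Main-3})]
Let $W$ be the interior of $Q_r$, a convex open subset of $\R^{2r}$. Set $\Sigma=W\times 0_F$ and $C=0_N\cup\overline\Sigma$, so that $C$ is the required support. Let $\mathcal A$ be the set of Lagrangians in $\LL(T^*N)$ of the form
$$A=(0_N\setminus\Sigma)\cup(\Lambda\times 0_F),\qquad \emptyset\neq\Lambda\subset W.$$
It contains $0_N$. Its closure $\mathcal X$ in $\hL(T^*N)$ is therefore a non-empty complete metric space.

\smallskip
\noindent{\it Claim. If an open set $U$ meets $C$, then every $A\in\mathcal A$ is a limit of elements of $\mathcal A$ that meet $U$.}
\smallskip

If $U$ meets $0_N\setminus\Sigma$, then $A$ itself meets $U$. Otherwise $U$ meets $\overline\Sigma$, hence meets $\{w\}\times 0_F$ for some $w\in W$. Pick $z\in\Lambda$. Let $g\in C^\infty_c(W)$ agree, near the segment $[z,w]$, with the affine function that vanishes at $z$ and has the constant Hamiltonian vector field $w-z$. By Lemma~\ref{Lemma-sine},
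$$\varphi_{g_k}(z)=\varphi_g(z)=w.$$
Fix $\chi\in C^\infty_c(T^*F,[0,1])$ equal to $1$ near $0_F$, and set $H_k(u,v)=g_k(u)\chi(v)$ on $W\times T^*F$, extended by zero to $T^*N$. The map $\varphi_{H_k}$ is the identity on $0_N\setminus\Sigma$, which is disjoint from $W\times T^*F$, and it equals $\varphi_{g_k}\times\Id$ on $\Sigma$. So $\varphi_{H_k}(A)$ lies in $\mathcal A$ and contains $\{w\}\times 0_F$. By ($\gamma$2) its distance to $A$ is at most $2/k$. This proves the Claim.

\smallskip
Take a countable basis for the topology of $T^*N$, and let $U_1,U_2,\dots$ be those of its members that meet $C$. By Lemma~\ref{Lemma-fix} and the Claim, each $\mathcal X\cap\Fix(U_j)$ is closed and has empty interior in $\mathcal X$. By Baire's theorem, the set
$$\mathcal R=\mathcal X\setminus\bigcup_j\Fix(U_j)$$
is dense in $\mathcal X$. Let $L\in\mathcal R$. Every neighbourhood of a point of $C$ contains some $U_j$, so $C\subset\gammasupp(L)$. Conversely, by Lemma~\ref{Lemma-fix} the closed set $\Fix(T^*N\setminus C)$ contains $\mathcal A$, hence $L$. Thus $\gammasupp(L)=C$, which is compact. This proves (\ref{Main-2}).

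Since $\dim\Sigma=n+r>n$, no element of $\mathcal R$ is a smooth Lagrangian. As $\mathcal A$ is dense in $\mathcal X$, no element of $\mathcal R$ is isolated in $\mathcal X$. If $\mathcal R$ were countable, $\mathcal X$ would be a countable union of closed sets with empty interior, contrary to Baire's theorem. This proves (\ref{Main-3}).
\end{proof}

\begin{rem}
Let $M$ and $\LL$ be as in (a) or (b), let $A_0\in\LL$, and let $W\subset M$ be any connected open set meeting $A_0$. Take for $\mathcal A$ the orbit of $A_0$ under $\DHam_c(W)$, and replace the segment $[z,w]$ by a finite chain of segments in Darboux charts of $W$. The same proof shows that a generic element of the closure of $\mathcal A$ has $\gamma$-support $A_0\cup\overline W$. With $W=M$ and $\mathcal A=\LL$, it shows that a generic element of $\hL$ has $\gamma$-support $M$.
\end{rem}

\section{On the cubes \texorpdfstring{$K_r$}{Kr}}\label{Section-cubes}

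Fix a chart of $N$ defined near $D=\{|q|\leq 1\}\subset\R^n$, and let $K_r$ be as in the Introduction. We now compare Theorem~\ref{Thm-main} with assertion (2) there.

\begin{cor}\label{Cor-cubes}\leavevmode
\begin{enumerate}
\item The set $0_N\cup K_n$ is the $\gamma$-support of uncountably many elements of $\hL_c(T^*N)$.
\item For $1\leq r<n$ there are uncountably many elements of $\hL_c(T^*N)$ having the same $\gamma$-support $C$, where $\dim C=n+r$, $C\supset 0_N$ and $C\cap T^*N|_D=K_r$.
\end{enumerate}
\end{cor}
\begin{proof}
The first statement is Theorem~\ref{Thm-main} with $F$ a point. For the second, after reparametrizing the chart outside a neighbourhood of $D$, we may assume it is defined on all of $\R^n$. In $\R^{n-r+1}$, with coordinates $q_r,\dots,q_n$, choose a smooth hypersurface $F$ diffeomorphic to a sphere and equal to $\{q_r=0\}$ near the origin. After a dilation, $F$ contains $\{0\}\times[-2,2]^{n-r}$ and has a tubular neighbourhood of radius $2$. Let $\nu$ be the unit normal of $F$ equal to $\partial/\partial q_r$ on this flat piece. Then
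$$(q_1,\dots,q_r,y)\longmapsto(q_1,\dots,q_{r-1},\,y+q_r\nu(y))$$
embeds $]-2,2[^r\times F$ as a tube. Its product structure is the standard one on $]-2,2[^n\supset D$. So the part of $C=0_N\cup(Q_r\times 0_F)$ lying over $D$ is $K_r$, and Theorem~\ref{Thm-main} applies.
\end{proof}

\begin{rem}
For $N=N_1\times N_2$ with $\dim N_1=r$, we may instead take $\Omega\subset N_1$ and $F=N_2$. This gives the support $(0_{N_1}\cup Q_r)\times 0_{N_2}$, which is the one constructed in \cite{Vit22} for $r<n$.
\end{rem}

Finally, one cannot ask for $C=0_N\cup K_r$ when $r<n$. The obstruction is the one noted for the endpoints of an interval in \cite[Examples 7.3]{Vit22}.

\begin{prop}\label{Prop-false}
For $1\leq r<n$, the set $V=0_N\cup K_r$ is not $\gamma$-coisotropic. Hence it is not a $\gamma$-support.
\end{prop}
\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and let $x=(e_n,\frac12e_1)\in K_r$. Given $\varepsilon>0$, choose a function $\chi\geq 0$ with $\chi(x)>0$, compactly supported in the part of $B(x,\varepsilon)$ lying over the chart. Set $g=\pm\chi p_n$, with the sign chosen so that $X_g=-\chi\,\partial/\partial q_n$ along $\{p_n=0\}$. Then
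$$\varphi_g^{-1}(x)=\big((1+a)e_n,\tfrac12e_1\big)\quad\text{for some } a>0,$$
and this point is not in $V$. So the compact set $\varphi_g(V)$ misses a ball $B(x,\eta)$ with $0<\eta<\varepsilon$.

Since $r<n$, the function $g$ vanishes on $V$. By Lemma~\ref{Lemma-sine}, the maps $\varphi_{g_k}\in\DHam_c(B(x,\varepsilon))$ satisfy $\varphi_{g_k}(V)=\varphi_g(V)$, while $\gamma(\varphi_{g_k})\leq 2/k$ by ($\gamma$2). Thus $V$ is not $\gamma$-coisotropic at $x$. The last statement follows from Theorem~\ref{Thm-main}~(\ref{Main-1}).
\end{proof}

\begin{thebibliography}{AGHIV}

\bibitem[AHV]{AHV} M.-C. Arnaud, V. Humili\`ere and C. Viterbo, \emph{Higher dimensional Birkhoff attractors} (with an appendix by M. Zavidovique), J. \'Ec. polytech. Math., doi:10.5802/jep.336; arXiv:2404.00804.

\bibitem[AGHIV]{AGHIV} T. Asano, S. Guillermou, V. Humili\`ere, Y. Ike and C. Viterbo, \emph{The $\gamma$-support as a micro-support}, C. R. Math. 361 (2023), 1333--1340.

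\bibitem[Ban78]{Ban78} A. Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. 53 (1978), 174--227.

\bibitem[BM26]{BM26} O. Bernardi and F. Morabito, \emph{The completion of the set of Lagrangians and applications to dynamics}, based on lectures by C. Viterbo, arXiv:2603.09396.

\bibitem[BW00]{BW00} J. M. Borwein and X. Wang, \emph{Lipschitz functions with maximal Clarke subdifferentials are generic}, Proc. Amer. Math. Soc. 128 (2000), 3221--3229.

\bibitem[FS07]{FS07} U. Frauenfelder and F. Schlenk, \emph{Hamiltonian dynamics on convex symplectic manifolds}, Israel J. Math. 159 (2007), 1--56.

\bibitem[GV]{GV} S. Guillermou and C. Viterbo, \emph{The singular support of sheaves is $\gamma$-coisotropic}, arXiv:2203.12977.

\bibitem[Hum08]{Hum08} V. Humili\`ere, \emph{On some completions of the space of Hamiltonian maps}, Bull. Soc. Math. France 136 (2008), 373--404.

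\bibitem[KS21]{KS21} A. Kislev and E. Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. 25 (2021), 3257--3350.

\bibitem[Lec08]{Lec08} R. Leclercq, \emph{Spectral invariants in Lagrangian Floer theory}, J. Mod. Dyn. 2 (2008), 249--286.

\bibitem[LZ18]{LZ18} R. Leclercq and F. Zapolsky, \emph{Spectral invariants for monotone Lagrangians}, J. Topol. Anal. 10 (2018), 627--700; arXiv:1505.07430.

\bibitem[MVZ12]{MVZ12} A. Monzner, N. Vichery and F. Zapolsky, \emph{Partial quasimorphisms and quasistates on cotangent bundles, and symplectic homogenization}, J. Mod. Dyn. 6 (2012), 205--249.

\bibitem[Sch00]{Sch00} M. Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. 193 (2000), 419--461.

\bibitem[Ush22]{Ush22} M. Usher, \emph{Local rigidity, symplectic homeomorphisms, and coisotropic submanifolds}, Bull. Lond. Math. Soc. 54 (2022), 45--53; arXiv:1912.13043.

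\bibitem[Vit92]{Vit92} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992), 685--710.

\bibitem[Vit22]{Vit22} C. Viterbo, \emph{On the supports in the Humili\`ere completion and $\gamma$-coisotropic sets}, arXiv:2204.04133.

\end{thebibliography}

\end{document}
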